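\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Simultaneous Inference for Dense Precision Matrices\\ of Long-Range Dependent Time Series:\\ Dimension Thresholds and the Non-Gaussian Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct simultaneous confidence intervals for all entries of the precision matrix of a $p$-dimensional stationary Gaussian series whose autocovariances decay like $k^{-(2\beta-1)}$. Neither sparsity nor separability is assumed. For $\beta>3/4$, the intervals have asymptotically exact coverage and length $O(\sqrt{\log p/n})$ for $p$ up to a constant multiple of the sample size $n$. For $1/2<\beta<3/4$, where the limit is not Gaussian, a bootstrap gives asymptotically exact coverage for $p\le n^{1-\epsilon}$ when the autocovariances have a fractional tail. Lower bounds show that these dimensions cannot be substantially increased. We also find a dichotomy for $\beta<3/4$. Under a bound on the autocovariances alone, the optimal estimation rate is attainable only up to $p\approx n^{4\beta-2}$. If the autocovariances decay regularly, the threshold is of order $n$, however strong the memory. The method splits a single series into independent groups and inverts their common mean by a U-statistic of logarithmic order.
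\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{uppose} that $X_1,\dots,X_n$ are consecutive observations of a centered stationary Gaussian process in $\mathbb R^p$. Write $\Gamma_k=\E[X_{t+k}X_t^\top]$, $\Sigma=\Gamma_0$ and $\Omega=\Sigma^{-1}$. The zeros of $\Omega$ describe the conditional independence graph of $X_t$. We allow $\Gamma_k$ to decay as slowly as $k^{-\nu}$, where
\[
\nu=2\beta-1,\qquad 1/2<\beta<1 .
\]
This is the decay of a linear process $X_t=\sum_{s\ge0}A_s\epsilon_{t-s}$ with coefficients of order $s^{-\beta}$. We seek short intervals that cover all entries of $\Omega$ at once with probability close to $1-\alpha$, whatever the pattern of $\Omega$. The main question is how large $p$ and how strong the memory may be.

Zhai, Kolar and Wu \cite{ZKW} proved a Gaussian approximation and the validity of a block bootstrap for $\hat\Omega_n=\hat\Sigma_n^{-1}$, where $\hat\Sigma_n$ is the sample covariance. Their bounds vanish only if $\beta>3/4$, $p=o(n^{3/8})$, and the matrix $1$-norm of $\Omega$ is at most a small power of $n$. In their simulations the approximations break down when $p$ grows, and also when $\beta=0.55$. Their brain imaging data have $p=116$ and $n=176$, so dimensions comparable to $n$ are of direct interest.

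Two real obstacles lie behind these restrictions. The first is bias. For independent data, $(\hat\Omega_n)_{11}/\Omega_{11}$ is distributed as $n/\chi^2_{n-p+1}$, so the bias matters once $p\asymp\sqrt n$. In that case a scalar factor removes it. Under temporal dependence, the quadratic term in the expansion of $\hat\Omega_n$ has mean
\[
\frac1n\sum_{|k|<n}\Big(1-\frac{|k|}{n}\Big)\big\{\tr(\Omega\Gamma_k)\,\Omega\Gamma_k\Omega+\Omega\Gamma_k\Omega\Gamma_k\Omega\big\}.
\]
This matrix involves every autocovariance and need not vanish where $\Omega$ does, so it can create false edges. The second obstacle is that, for $\beta<3/4$, sample covariances converge at the slower rate $n^{-\nu}$ to non-Gaussian limits \cite{Rosenblatt,Taqqu}.

Most work on large precision matrices of time series relies on sparsity. See \cite{CXW,ShuNan} for estimation, and \cite{KP,DKB} for inference in the frequency domain. Without sparsity, and for independent data, \cite{KRW} gave simultaneous intervals for partial correlations in growing dimension. Also for independent data, U-statistics that remove the bias of a matrix inverse appear in the theory of higher-order influence functions \cite{Robins,LLGL}, in \cite{KV}, and in \cite{CK}. Impossibility results for $p$ polynomially larger than $n$ are in \cite{VG,KV}. For Gaussian time series, \cite{LT} obtained intervals for dense regression coefficients with $p$ proportional to $n$. That work rests on a blockwise rotational invariance of the design, which fails for a general cross-sectional covariance.

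This paper overcomes both obstacles and determines the order of the largest admissible dimension. The table summarizes the results, with logarithmic factors and factors $n^\epsilon$ omitted from the error.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Memory & Error & Attained for & Impossible for & Exact coverage for\\
\midrule
$\beta>3/4$ & $n^{-1/2}$ & $p\le cn$ & $p\ge Cn$ & $p\le cn$\\
$\beta<3/4$, regular decay & $n^{-\nu}$ & $p\le cn$ & $p\ge Cn$ & $p\le n^{1-\epsilon}$ (fractional tail)\\
$\beta<3/4$, decay bound only & $n^{-\nu}$ & $p\le cn^{2\nu}$ & $p\ge Cn^{2\nu}\log^2n$ & not treated\\
\bottomrule
\end{tabular}
\end{center}
The second row may be unexpected. The series then estimates a single covariance only as well as $n^{2\nu}$ independent observations would. Yet it supports the inversion of a matrix whose dimension is of order $n$.

The proofs have four steps. First, we divide the frequency axis into interleaved combs. This yields many nearly unbiased estimates of $\Sigma$ that are independent up to a negligible error. The estimates are tapered periodogram averages in the tradition of \cite{Thomson}. Second, following the idea of \cite{Robins,KV}, we estimate each term of a Neumann series for $\Omega$ by a product over distinct groups. We bound such products with no factorial loss in their length, using the variance parameter of \cite{BBvH}. Third, we prove a central limit theorem in which terms of all orders are retained, through contractions in the spirit of \cite{deJong,DP}. Fourth, for $\beta\le3/4$ we damp the coarse scales by powers of a complex variable and then undo the damping by truncating a power series. This is a relative of the hyperbolic truncation in \cite{Robins}.

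\subsection{Organization of the Paper}
Section \ref{sec:over} states the conditions, the estimators and the four theorems. Section \ref{sec:split} splits the series, and Section \ref{sec:exp} expands the estimator. Sections \ref{sec:GA} and \ref{sec:boot} treat the Gaussian and non-Gaussian regimes. Section \ref{sec:lower} proves the lower bounds. Lemmas are proved in the appendices. Appendix \ref{app:useful} lists the standard facts (U1)--(U6) that we use.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm. For matrices, $|\cdot|_\op$, $|\cdot|_\F$ and $|\cdot|_\infty$ are the operator norm, the Frobenius norm and the largest absolute entry, and $\langle M,A\rangle=\tr(M^*A)$. The letters $a,a'$ stand for pairs $(j,l)$, so that $A_a$ is an entry of $A$. We put $[G]=\{1,\dots,G\}$, $\|Y\|_q=(\E|Y|^q)^{1/q}$ and $\sd(Y)=\|Y-\E Y\|_2$. Positive constants $c,C$ may change from line to line. They depend only on the constants in the conditions and on the fixed parameters $\alpha,\epsilon,q,\ell_0$. All statements are for $n\ge n_0$, where $n_0$ depends on the same quantities.

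\section{Overview}\label{sec:over}

\subsection{Technical Conditions}
The first condition is assumed throughout. In it, $0<c_e<C_e$.
\begin{condition}\label{c1}
$c_eI\preceq\Sigma\preceq C_eI$, and $|\Gamma_k|_\op\le C_0k^{-\nu}$ for $k\ge1$.
\end{condition}
The eigenvalue bounds are those of \cite{ZKW}. That paper imposes the decay on each coordinate and pays for the passage to $\Omega X_t$ by a power of the $1$-norm of $\Omega$. We impose it in every direction. This is a stronger requirement on the memory, and it frees $\Omega$ from any further restriction.

For $\beta>3/4$ we need the limiting variances to be nondegenerate. Let $\Lambda_k=\Omega\Gamma_k\Omega$.
\begin{condition}\label{c2}
For every $a=(j,l)$, $\ \varsigma_a^2:=\sum_{k\in\mathbb Z}\{(\Lambda_k)_{jj}(\Lambda_k)_{ll}+(\Lambda_k)_{jl}(\Lambda_k)_{lj}\}\ge c_0$.
\end{condition}
This holds whenever the spectral density is bounded below by a positive multiple of $I$.

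For $\beta\le3/4$ we use two further conditions. The first says that the decay is regular. The second says that the tail is that of fractional Gaussian noise, whose autocovariance is
\[
\gamma_\nu(k)=\tfrac12\big(|k+1|^{2-\nu}-2|k|^{2-\nu}+|k-1|^{2-\nu}\big).
\]
\begin{condition}\label{c3}
$|\Gamma_{k+1}-\Gamma_k|_\op\le C_0k^{-1-\nu}$ for $k\ge1$.
\end{condition}
\begin{condition}\label{c4}
For some $\kappa\in(0,1/2)$ and some matrix $\Theta\succeq0$, $\ |\Gamma_k-\gamma_\nu(k)\Theta|_\op\le C_0k^{-\nu-\kappa}$ for $k\ge1$. The diagonal entries of $\Xi=\Omega\Theta\Omega$ are at least $c_0$.
\end{condition}
Neither $\nu$ nor $\Theta$ is known. The linear processes with $A_s=(s+1)^{-\beta}A$ and well-conditioned $A$, which are the long-memory designs simulated in \cite{ZKW}, satisfy all conditions relevant to their $\beta$.

\subsection{The Estimators}
Choose an integer $G$ with $\log^3n\le G\le n^{1/10}$, put $J=G^4$, and choose an integer $b$ with $n/2\le Jb\le n$. We cut the data into $J$ segments of length $b$. For a symmetric $J\times J$ matrix $B$, let
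\[
Q(B)=\frac1b\sum_{s=1}^b\sum_{j,j'=1}^JB_{jj'}X_{s+(j-1)b}X_{s+(j'-1)b}^\top .
\]
Thus $Q(I/J)$ is the sample covariance of the first $Jb$ observations. Let the taper $h$ be the convolution of the indicator of $[J-G^3]$ with $G$ copies of the uniform distribution on $\{0,\dots,G^2-1\}$. For $g\in[G]$ define
\[
I_g=\Big\{\theta:\frac{(g-1)\pi}{G}+\frac{3\pi}{G^2}\le|\theta|\le\frac{g\pi}{G}-\frac{3\pi}{G^2}\Big\},\qquad
(B_g)_{jj'}=\frac{h_jh_{j'}}{|h|^2|I_g|}\int_{I_g}\cos((j-j')\theta)\,d\theta .
\]
The \emph{group covariances} are $S_g=Q(B_g)$. We write $\bar B$ and $\bar S=Q(\bar B)$ for averages over $g$.

Let $L=\lceil2(C_e/c_e)\log n\rceil$. For a sequence $\mathbf g=(g_1,\dots,g_L)$ of distinct elements of $[G]$, put
\[
\omega(\mathbf g)=\frac1{C_e}\sum_{k=0}^L\Big(I-\frac{S_{g_1}}{C_e}\Big)\cdots\Big(I-\frac{S_{g_k}}{C_e}\Big).
\]
Our first estimator $\tilde\Omega$ is the average of $\omega(\mathbf g)$ over all such sequences. We estimate its covariance by the usual unbiased construction for U-statistics \cite{WL}:
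\[
\hat V_{aa'}=n\Big\{\tilde\Omega_a\tilde\Omega_{a'}-\mathop{\mathrm{average}}_{\mathbf g,\,\mathbf g'\text{ disjoint}}\ \omega(\mathbf g)_a\,\omega(\mathbf g')_{a'}\Big\}.
\]

The second estimator is for $\beta\le3/4$. It always uses $G=\lceil\log^3n\rceil$ and $b=2^K$. Let $\bar X_{\ell,i}$ be the mean of the $i$-th block of $2^\ell$ observations. The Haar coefficients are
\[
Y_{\ell,i}=(\bar X_{\ell,2i-1}-\bar X_{\ell,2i})/2\quad(0\le\ell<K),\qquad Y_{K,i}=\bar X_{K,i}.
\]
Let $S_{g,\ell}$ be $Q(B_g)$ computed from the series $Y_\ell$, with segment length $b_\ell=2^{K-\ell-1}$ for $\ell<K$ and $b_K=1$. By orthogonality of the Haar basis, $S_g=\sum_\ell S_{g,\ell}$. Fix $\epsilon\in(0,1/2)$ and a large integer $\ell_0$, chosen in Lemma \ref{l:lin}. For complex $z$ put
\[
S_g(z)=\sum_{\ell=0}^Kz^{(\ell-\ell_0)_+}S_{g,\ell},
\]
and let $\tilde\Omega(z)$ be $\tilde\Omega$ computed from these matrices. It is a polynomial in $z$. We define $\check\Omega$ as the sum of its coefficients of degree at most $N=\lceil(1+\epsilon)\log_2n\rceil$.

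\subsection{Main Results}
The first theorem gives simultaneous inference in the Gaussian regime, with $p$ proportional to $n$. Let $\hat V^+$ be a positive semidefinite matrix nearest to $\hat V$ in $|\cdot|_\infty$, and put $\hat s_a^2=\hat V^+_{aa}$. Let $\hat q_{1-\alpha}$ be the $(1-\alpha)$-quantile, given the data, of $\max_a|Z_a^*|/\hat s_a$ with $Z^*\sim N(0,\hat V^+)$.

\begin{theorem}[Inference for $\beta>3/4$]\label{t:GA}
Let $3/4<\beta<1$ and assume Conditions \ref{c1} and \ref{c2}. Take $G=\lfloor n^{(4\beta-3)/10}\rfloor$ and $b=\lfloor n/J\rfloor$. Let $V=n\cov(\vect\tilde\Omega)$ and $Z\sim N(0,V)$. There is $c>0$ such that the following hold whenever $p\le cn$.
\begin{enumerate}
\item[(a)] For every rectangle $\mathcal R\subset\mathbb R^{p^2}$,
\[
\big|\Prob(\sqrt n\vect(\tilde\Omega-\Omega)\in\mathcal R)-\Prob(Z\in\mathcal R)\big|\le Cn^{-(4\beta-3)/100}.
\]
\item[(b)] $|V_{aa}-\varsigma_a^2|\le C(p/n+G^{-1/2})$ for all $a$.
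\item[(c)] For each $\alpha\in(0,1)$,
\[
\big|\Prob\big(|\tilde\Omega_a-\Omega_a|\le n^{-1/2}\hat q_{1-\alpha}\hat s_a\text{ for all }a\big)-(1-\alpha)\big|\le Cn^{-(4\beta-3)/100}.
\]
With probability at least $1-1/n$, all these intervals have length at most $C\sqrt{\log(2p)/n}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The number $\varsigma_a^2$ is the asymptotic variance of $(\hat\Omega_n)_a$ for fixed $p$. By (b), removing the bias costs no efficiency when $p=o(n)$. When $p\asymp n$, the nonlinear terms need not be negligible, and $\hat V$ accounts for them.
\end{remark}

The second theorem crosses the transition at $\beta=3/4$. Let $\hat\Sigma_\ell$ be the sample covariance of the series $Y_\ell$, and let $\ell_1=\lfloor\epsilon\log_2n\rfloor$. With a wavelet estimate of the memory parameter as in \cite{AV}, define
\[
\hat\nu=\log_2\frac{\tr\hat\Sigma_{\ell_1}}{\tr\hat\Sigma_{\ell_1+1}},\qquad
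\hat\Sigma^0=\sum_{\ell\le\ell_1}\hat\Sigma_\ell,\qquad
\hat\Xi=\frac{2^{\ell_1\hat\nu}}{1-2^{-\hat\nu}}(\hat\Sigma^0)^{-1}\hat\Sigma_{\ell_1}(\hat\Sigma^0)^{-1}.
\]
Given the data, draw a centered Gaussian series $X^*$ with autocovariances $\gamma_{\hat\nu}(k)\hat\Xi$, and compute $\bar S^*$ from it. Let $\hat q^*_{1-\alpha}$ be the conditional $(1-\alpha)$-quantile of $|\bar S^*-\hat\Xi|_\infty$. These quantities may be defined arbitrarily if $\hat\nu\notin(0,1)$ or $\hat\Sigma^0$ is singular.

\begin{theorem}[Inference for $\beta<3/4$]\label{t:boot}
Let $1/2<\beta<3/4$, assume Conditions \ref{c1}, \ref{c3} and \ref{c4}, and let $p\le n^{1-2\epsilon}$. With probability at least $1-1/n$,
\[
\sup_{u}\big|\Prob^*(|\bar S^*-\hat\Xi|_\infty\le u)-\Prob(|\check\Omega-\Omega|_\infty\le u)\big|\le n^{-c}
\quad\text{and}\quad\hat q^*_{1-\alpha}\le Cn^{-\nu}\log^{24}n .
\]
Moreover, $\big|\Prob(|\check\Omega-\Omega|_\infty\le\hat q^*_{1-\alpha})-(1-\alpha)\big|\le n^{-c}$.
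\end{theorem}

The last two theorems locate the dimension thresholds. Let $n_*$ be $n$, $n/\log n$ or $n^{2\nu}$ according as $\beta>3/4$, $\beta=3/4$ or $\beta<3/4$.

\begin{theorem}[Rates of estimation]\label{t:rate}
Assume Condition \ref{c1} and take $G=\lceil\log^3n\rceil$.
\begin{enumerate}
\item[(a)] For each $q\ge2$ there is $c>0$ such that $p\le cn_*$ implies $\max_a\|\tilde\Omega_a-\Omega_a\|_q\le C(n_*^{-1/2}+n^{-\nu}\log^{12}n)$.
\item[(b)] Let $\beta\le3/4$ and assume also Condition \ref{c3}. For each $\epsilon\in(0,1/2)$ there is $c>0$ such that $p\le cn$ implies $\E|\check\Omega-\Omega|_\infty\le Cn^{-\nu+\epsilon}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bounds]\label{t:lower}
Fix $\epsilon\in(0,1/2)$ and let $\hat\theta$ be any function of $X_1,\dots,X_n$. In each case below there is a process of the stated kind for which $\Prob(|\hat\theta-\Omega_{11}|\ge r_n)\ge1/4$.
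\begin{enumerate}
\item[(a)] $p\ge Cn$ and $r_n=n^{-\epsilon}$, with Conditions \ref{c1} and \ref{c3}. If $c_0$ is small enough, the process also satisfies Condition \ref{c2} when $\beta>3/4$ and Condition \ref{c4} when $\beta<3/4$.
\item[(b)] $\beta<3/4$, $p\ge Cn^{2\nu}\log^2n$ and $r_n=n^{-\epsilon}$, with Condition \ref{c1}.
\item[(c)] Any $p\ge1$ and $r_n=c\max\{n^{-1/2},n^{-\nu}(\log n)^{-1/2}\}$, with Conditions \ref{c1} and \ref{c3}.
\end{enumerate}
\end{theorem}

Since $\epsilon$ is arbitrary, parts (a) and (b) show that a large enough constant multiple of the threshold rules out any prescribed polynomial rate, even for one entry.

\begin{remark}[Scope]
The results concern orders of magnitude. The constants and the exponents in the coverage errors are not optimized, and we report no numerical study. In particular, we do not claim to cover the ratio $116/176$. Exact coverage is left open at $\beta=3/4$, and for $\beta<3/4$ with $p=n^{1-o(1)}$. We also do not claim that the rate $n^{-\nu}$ is optimal in the smaller class given by Condition \ref{c4}. Direct evaluation of $\tilde\Omega$ takes $G^{O(\log n)}$ matrix products. Color coding \cite{AYZ} suggests a randomized polynomial-time version, which we do not analyze.
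\end{remark}

\section{Splitting the Series}\label{sec:split}
Cutting a long-memory series in time leaves the pieces dependent. The matrix $S_g$ instead uses the frequencies $\lambda$ for which $b\lambda$ is close to $I_g$ modulo $2\pi$. These combs are disjoint, which gives independence. Each is spread over the whole spectrum, which gives a small bias.

\begin{lemma}[Independence]\label{l:split}
Each $B_g$ is positive semidefinite with trace one, and $\bar B\preceq(1+C/G)I/J$. Assume Condition \ref{c1} and $p\le n$. There are independent Gaussian processes $X^{(1)},\dots,X^{(G)}$, on the same space as $X$, with the following property. If $S_g^\circ$ is $S_g$ computed from $X^{(g)}$, then for all $q\ge2$,
\[
\big\||S_g-S_g^\circ|_\F\big\|_q\le Cqn^33^{-G},\qquad\big\||S_g|_\F\big\|_q\le Cqn^3,
\]
where $C$ does not depend on $q$. The same holds for $S_g(z)$ with $|z|\le1$.
\end{lemma}

Our estimators are built from products of at most $2L$ factors. By telescoping and H\"older's inequality, replacing each $S_g$ by $S_g^\circ$ changes them in $L^q$ by at most $e^{C\log^2n}3^{-G}\le n^{-10}$. Such errors are absorbed in all bounds below. \emph{We therefore treat the $S_g$ as independent from now on}, and likewise the $S_g(z)$ for $|z|\le1$.

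\begin{lemma}[Bias and variance]\label{l:mom}
Let $Q$ be computed from any stationary centered Gaussian series with $|\Gamma_k|_\op\le\varphi_{|k|}$. Let $|M|_\F\le1$. Then
\begin{equation}\label{e:mom}
|\E Q(B_g)-\Gamma_0|_\op\le2\sum_{i=1}^{J-1}\varphi_{ib},\qquad
\sd\langle M,Q(B)\rangle\le CJ|B|_\op\Big(\frac1{Jb}\sum_{|k|<Jb}\varphi_{|k|}^2\Big)^{1/2}.
\end{equation}
Under Condition \ref{c1} with $\beta>3/4$, we also have
\begin{equation}\label{e:mom2}
\sd\langle M,Q(B)\rangle\le C\big(|B|_\F\,b^{-1/2}+|B|_\op J^{3/2}n^{-\nu}\big).
\end{equation}
\end{lemma}
In particular, Condition \ref{c1} gives
\begin{equation}\label{e:base}
|\E S_g-\Sigma|_\op\le CJn^{-\nu},\qquad\sd\langle M,\bar S\rangle\le Cn_*^{-1/2}|M|_\F .
\end{equation}

\section{Expansion of the Estimator}\label{sec:exp}
The following inequality is the main tool. It uses only independence and second moments.

\begin{lemma}[Products over distinct groups]\label{l:word}
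Let $\xi_1,\dots,\xi_G$ be independent. Let $\cE_g=\cE_g(\xi_g)$ be centered complex $p\times p$ matrices with
\begin{equation}\label{e:v}
\sum_g\E|\langle M,\cE_g\rangle|^2\le v^2|M|_\F^2\quad\text{for all }M,
\end{equation}
and put $\sigma=v\sqrt{p+2L}$. For $1\le m\le L$, unit vectors $u,w$, matrices with $|H_i|_\op\le1$, and sets $\cG_i\subset[G]$, let
\[
f=\sum_{g_i\in\cG_i\text{ distinct}}u^*H_0\cE_{g_1}H_1\cdots\cE_{g_m}H_mw .
\]
\begin{enumerate}
\item[(a)] $\|f\|_2\le\sqrt m\,v\sigma^{m-1}$.
\item[(b)] Suppose that each summand in \eqref{e:v} is at most $v^2|M|_\F^2/G$, and that some $\cG_i$ is a singleton. Then $\|f\|_2\le\sqrt{m/G}\,v\sigma^{m-1}$.
\item[(c)] Suppose that each $\cG_i$ is one of two disjoint sets $\cG',\cG''$, and that both occur. Then $|\E[f\phi\chi]|\le mv^2\sigma^{m-2}\|\phi\|_2\|\chi\|_2$ for all scalar functions $\phi$ of $(\xi_g)_{g\in\cG'}$ and $\chi$ of $(\xi_g)_{g\in\cG''}$.
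\end{enumerate}
\end{lemma}

In the rest of this section, $S_g$ may also stand for $S_g(z)$ with $|z|\le1$. Let $\Sigma_*$ be a matrix with $|\Sigma_*-\Sigma|_\op\le c_e/2$, and put
\[
\Omega_*=\Sigma_*^{-1},\qquad H=I-\Sigma_*/C_e,\qquad W_g=S_g-\Sigma_*,\qquad\cE_g=(S_g-\E S_g)/G .
\]
Assume \eqref{e:v}, with $\xi_g=X^{(g)}$, and assume $|\E W_g|_\op\le\delta$ for all $g$. Substituting $I-S_g/C_e=H-W_g/C_e$ in $\omega(\mathbf g)$ produces the multilinear maps
\[
\mathcal A_m(W_1,\dots,W_m)=\frac{(-1)^m}{C_e^{m+1}}\sum_{j_0+\dots+j_m\le L-m}H^{j_0}W_1H^{j_1}\cdots W_mH^{j_m}.
\]
We have $|H|_\op\le1-c_e/(2C_e)$, so $|H|_\op^L\le1/n$. Hence $\mathcal A_m$ is a combination of products as in Lemma \ref{l:word}, with total absolute weight at most $(2/c_e)^{m+1}$. For $\cG\subset[G]$ define
\[
U_{m,a}(\cG)=G^{-m}\sum\mathcal A_m(W_{g_1},\dots,W_{g_m})_a,\qquad
F_{m,a}(\cG)=\sum\mathcal A_m(\cE_{g_1},\dots,\cE_{g_m})_a ,
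\]
where both sums run over distinct $g_i\in\cG$. We omit $\cG$ when $\cG=[G]$. With $\vartheta_m=G^m(G-m)!/G!$, we have the identity
\begin{equation}\label{e:exp}
\tilde\Omega_a=(\mathcal A_0)_a+\sum_{m=1}^L\vartheta_mU_{m,a},\qquad|\mathcal A_0-\Omega_*|_\op\le C/n .
\end{equation}
Note that $\vartheta_1=1$ and $1\le\vartheta_m\le1+CL^2/G\le2$ for $m\le2L$.

\begin{lemma}[Expansion]\label{l:exp}
For any $\varrho\ge16(\sigma+\delta)/c_e$, with $C$ not depending on $\varrho$,
\begin{equation}\label{e:AB}
\|F_{m,a}(\cG)\|_2\le Cv\varrho^{m-1},\qquad\|U_{m,a}(\cG)-F_{m,a}(\cG)\|_2\le C\delta\varrho^{m-1}.
\end{equation}
If also $q\varrho\le1/2$, then
\begin{equation}\label{e:lin}
\big\|\big(\tilde\Omega-\Omega_*+\Omega_*(\bar S-\Sigma_*)\Omega_*\big)_a\big\|_q\le C\{(v+\delta)\varrho+L/n\}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:rate}(a)]
Take $\Sigma_*=\Sigma$. By \eqref{e:base} we may take $v=Cn_*^{-1/2}$ and $\delta=CJn^{-\nu}$. If $p\le cn_*$ with $c$ small, then $\varrho=1/(2q)$ is admissible. By (U1), the linear term in \eqref{e:lin} has $L^q$ norm at most $C(v+\delta)$. The claim follows, since $J\le C\log^{12}n$.
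\end{proof}

\section{Gaussian Approximation for Precision Matrix}\label{sec:GA}
This section works under the assumptions of Theorem \ref{t:GA}, with $\Sigma_*=\Sigma$. Since $G^5\le n^{\nu-1/2}$, we may take $v=Cn^{-1/2}$ and $\delta=Cv/G$. Lemma \ref{l:split} gives
\[
|B_g|_\F^2\le|B_g|_\op\le2G/J,\qquad|\bar B-I/J|_\F^2\le C/(GJ),\qquad|\bar B-I/J|_\op\le1/J .
\]
Hence \eqref{e:mom2} yields, for $|M|_\F\le1$,
\begin{equation}\label{e:infl}
\sd\langle M,\cE_g\rangle\le C(Gn)^{-1/2},\qquad\sd\langle M,\bar S-Q(I/J)\rangle\le C(Gn)^{-1/2}.
\end{equation}
After enlarging $v$, Lemma \ref{l:word}(b) therefore applies. Fix $q$ with $G^q\ge n^{400}$ for all large $n$, and put $\varrho=1/(20q)$. This is admissible in Lemma \ref{l:exp} if $p\le cn$ with $c$ small.

Let $\E_g$ integrate out $\xi_g$, and let $D_g=\mathrm{Id}-\E_g$. Write $F_{m,a}=\sum_{|I|=m}F_{I,a}$, where $F_{I,a}$ collects the terms with index set $I$. Then $\E_gF_{I,a}=0$ for $g\in I$, so these terms are orthogonal. The product $F_{m,a}F_{m',a'}$ is the sum over $r\ge0$ of the contractions
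\[
\Pi_r=\Pi_r^{m,m',a,a'}=\sum_{|I|=m,\ |I'|=m',\ |I\cap I'|=r}F_{I,a}F_{I',a'} .
\]
The next lemma shows that they are almost deterministic for $r\ge1$. It drives both the limit theorem and the consistency of $\hat V$.

\begin{lemma}[Contractions]\label{l:contr}
We have $\|D_gF_{m,a}\|_2\le CvG^{-1/2}\varrho^{m-1}$. For $r\ge1$,
\[
\|\Pi_r-\E\Pi_r\|_2\le Cv^2G^{-1/2}(9\varrho)^{m+m'-2}.
\]
\end{lemma}

Put $\cF_a=\sqrt n\sum_m\vartheta_mF_{m,a}$. By \eqref{e:exp}, \eqref{e:AB} and (U1),
\begin{equation}\label{e:F}
\|\sqrt n(\tilde\Omega_a-\Omega_a)-\cF_a\|_q\le C/G,\qquad|V-\cov(\cF)|_\infty\le C/G .
\end{equation}

\begin{lemma}[Covariance estimate]\label{l:V}
$\|\hat V_{aa'}-V_{aa'}\|_q\le CG^{-1/2}$ for all $a,a'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:GA}]
We begin with (b). By orthogonality, $\E\cF_a^2=n\sum_m\vartheta_m^2\|F_{m,a}\|_2^2$. By \eqref{e:AB} with the smallest admissible $\varrho$, the terms with $m\ge2$ contribute at most $C(p/n+G^{-1/2})$. The map $\mathcal A_1(W)$ differs from $-\Omega W\Omega$ by products of total weight $O(L/n)$. So \eqref{e:infl} shows that $n\|F_{1,a}\|_2^2$ is within $CG^{-1/2}$ of $n\operatorname{Var}((\Omega Q(I/J)\Omega)_a)$. By Isserlis' formula, this variance is $\varsigma_a^2+O(n^{1-2\nu}+J/n)$. With \eqref{e:F}, this proves (b). It also shows that $c_0/2\le V_{aa}\le C$.

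For (a), put $\tilde\cF_a=\sqrt n\sum_m\vartheta_mF_{m,a}/m$, so that $\cF_a=\sum_gD_g\tilde\cF_a$. Define
\[
\tau_{aa'}=\sum_gD_g\tilde\cF_a\,D_g\cF_{a'}=n\sum_{m,m'}\sum_{r\ge1}\vartheta_m\vartheta_{m'}\frac rm\,\Pi_r .
\]
Then $\E\tau=\cov(\cF)$. The polynomial $\Pi_r$ has degree at most $2(m+m')$, and $9q\varrho<1/2$. Hence Lemma \ref{l:contr}, (U1) and \eqref{e:F} give
\begin{equation}\label{e:tau}
\|\tau_{aa'}-V_{aa'}\|_q+\|D_g\cF_a\|_q+\|D_g\tilde\cF_a\|_q\le CG^{-1/2}.
\end{equation}

Take $\varphi$ from (U3) with $\zeta=G^{-1/9}$, and let $M_k$ be the bound there on its $k$-th derivatives. Let $Z$ be independent of the data, and put $Z_t=\sqrt t\,\cF+\sqrt{1-t}\,Z$. Since $Z_t-\sqrt tD_g\cF$ does not depend on $\xi_g$,
\[
\E[\cF_a\,\partial_a\varphi(Z_t)]=\sum_g\E\Big[D_g\tilde\cF_a\big\{\partial_a\varphi(Z_t)-\partial_a\varphi(Z_t-\sqrt tD_g\cF)\big\}\Big].
\]
Differentiate $\E\varphi(Z_t)$ in $t$, expand the braces to first order about $Z_t$, and integrate by parts in $Z$. This gives
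\[
|\E\varphi(\cF)-\E\varphi(Z)|\le M_2\,\E|\tau-V|_\infty+M_3\sum_g\E\big[|D_g\tilde\cF|_\infty|D_g\cF|_\infty^2\big].
\]
A maximum of $k$ variables has $L^q$ norm at most $k^{1/q}$ times the largest individual norm. Also $p\le n$ and $n^{1/q}\le G^{1/400}$. So by \eqref{e:tau}, the right side is at most $C\zeta^{-3}G^{-0.48}\log^2n$. By \eqref{e:F}, the same bound holds with $\sqrt n\vect(\tilde\Omega-\Omega)$ in place of $\cF$. Apply this to $\mathcal R$ and to $\mathcal R^{-\zeta}$, and use (U2). The total error is at most
\[
C\zeta^{-3}G^{-0.48}\log^2n+C\zeta\sqrt{\log n}\le CG^{-1/10},
\]
which proves (a).

For (c), Lemma \ref{l:V} and Markov's inequality show that $|\hat V^+-V|_\infty\le2G^{-2/5}$ with probability at least $1-1/n$. Let $s_a^2=V_{aa}$, and let $u_\gamma$ be the $\gamma$-quantile of $\max_a|Z_a|/s_a$. On this event $|\hat s_a/s_a-1|\le CG^{-2/5}$, and (U4) gives
\[
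u_{1-\alpha-\eta}\le\hat q_{1-\alpha}\le u_{1-\alpha+\eta}\le C\sqrt{\log(2p)},\qquad\eta=CG^{-1/5}\log n .
\]
Thus, on this event, coverage lies between the two events
\[
\Big\{\max_a\sqrt n|\tilde\Omega_a-\Omega_a|/s_a\le(1\mp CG^{-2/5})\,u_{1-\alpha\mp\eta}\Big\}.
\]
By (a) and (U2), both have probability $1-\alpha+O(G^{-1/10})$.
\end{proof}

\section{Bootstrap for Precision Matrix in the Non-Gaussian Regime}\label{sec:boot}
Now let $\nu\le1/2$, and assume Conditions \ref{c1} and \ref{c3}. Put $\Sigma_\ell=\cov(Y_{\ell,1})$, so that $\Sigma=\sum_{\ell\le K}\Sigma_\ell$. Let $\bar S_\ell$ be the average of $S_{g,\ell}$ over $g$, and let $e_\ell=n^{-1/2}2^{\ell(1/2-\nu)}$. Regular decay makes each Haar series with $\ell<K$ short-range dependent.

\begin{lemma}[Haar scales]\label{l:haar}
For all $\ell\le K$ we have $|\Sigma_\ell|_\op\le C2^{-\ell\nu}$ and $|\E S_{g,\ell}-\Sigma_\ell|_\op\le CJ^2e_\ell$. For $\ell<K$ and $|M|_\F\le1$,
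\[
|\cov(Y_{\ell,i+k},Y_{\ell,i})|_\op\le C2^{-\ell\nu}(1+|k|)^{-1-\nu},\qquad\sd\langle M,\bar S_\ell\rangle\le Ce_\ell .
\]
Also $\sd\langle M,\bar S_K\rangle\le CJ^2e_K$. These bounds use only the upper bounds in Conditions \ref{c1} and \ref{c3}, at lags below $n$.
\end{lemma}

Scale $\ell$ thus has signal $2^{-\ell\nu}$ and noise $e_\ell$. For $|z|<2^{\nu-1/2}$, the matrices $S_g(z)$ have root-$n$ noise, so Lemma \ref{l:exp} applies with $p\asymp n$. The target, on the other hand, stays analytic almost up to $|z|=2^\nu$. Interpolating between the two circles gives the next lemma.

\begin{lemma}[Linearization]\label{l:lin}
Let $\ell_0$ be any fixed integer exceeding a constant that depends only on $\beta,c_e,C_e,C_0,\epsilon$. For each $q\ge2$ there is $c>0$ such that $p\le cn$ implies
\[
\big\|\big(\check\Omega-\Omega+\Omega(\bar S-\Sigma)\Omega\big)_a\big\|_q\le CJ^2n^{-\nu}\Big\{n^{-\nu\epsilon/2}+n^{\epsilon/2}\big(\sqrt{p/n}+J^2n^{-1/2}\big)\Big\}.
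\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:rate}(b)]
By \eqref{e:base} and (U1), the linear term has $L^q$ norm at most $CJn^{-\nu}$. Take $q=8/\epsilon$. Lemma \ref{l:lin} then gives $\E|\check\Omega-\Omega|_\infty\le Cn^{2/q}J^2n^{-\nu+\epsilon/2}\le Cn^{-\nu+\epsilon}$.
\end{proof}

The remaining lemmas are under the assumptions of Theorem \ref{t:boot}.

\begin{lemma}[Pilot estimates]\label{l:pilot}
With probability at least $1-1/n$, $\ |\hat\nu-\nu|+|\hat\Xi-\Xi|_\op\le n^{-c}$.
\end{lemma}

Fix $\kappa'\in(0,\kappa]$, and let $b_*$ be the largest power of two not exceeding $n^{\kappa'/4}$. Take a centered Gaussian series of length $Jb_*$ with autocovariances $\gamma_\nu(k)\Xi$. Compute $Q(\bar B)$ from it with segment length $b_*$, and put
\[
\cT=b_*^\nu\{Q(\bar B)-\Xi\}.
\]
This matrix of Gaussian quadratic forms approximates both the estimation error and its bootstrap version.

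\begin{lemma}[Coupling]\label{l:couple}
Let $X'$ be a stationary centered Gaussian series whose autocovariances satisfy, for $0\le k<n$,
\[
|\Gamma'_{k+1}-\Gamma'_k|_\op\le C(1+k)^{-1-\nu},\qquad
|\Gamma'_k-\gamma_\nu(k)\Xi|_\op\le C(1+k)^{-\nu}\{(1+k)^{-\kappa'}+n^{-\kappa'}\}.
\]
Let $\bar S'$ be computed from $X'$. There is a coupling with $\E|b^\nu(\bar S'-\Gamma_0')-\cT|_\infty\le n^{-c}$.
\end{lemma}

To pass from a coupling to distribution functions, we need anti-concentration of $|\cT|_\infty$. For general Gaussian quadratic forms, such bounds must deteriorate linearly in the number of forms \cite{CaiHu}. Our forms have many comparable eigenvalues, and this avoids the loss. The proof perturbs by a small independent copy, a device familiar from polynomial threshold functions \cite{Kane}.

\begin{lemma}[Anti-concentration]\label{l:anti}
For $0<\eta\le1/2$,
\[
\sup_u\Prob\big(\big||\cT|_\infty-u\big|\le\eta\big)\le CJ\sqrt\eta+C/n .
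\]
Moreover, $\Prob(|\cT|_\infty>CJ)\le1/n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:boot}]
For $p\le n^{1-2\epsilon}$, the bound in Lemma \ref{l:lin} is at most $CJ^4n^{-\nu-\nu\epsilon/2}$, for every fixed $q$. Taking $q$ large gives
\[
\E\big|b^\nu\{\check\Omega-\Omega+\Omega(\bar S-\Sigma)\Omega\}\big|_\infty\le n^{-c}.
\]
The series $X'=\Omega X$ satisfies the hypotheses of Lemma \ref{l:couple}, and for it $\bar S'-\Gamma_0'=\Omega(\bar S-\Sigma)\Omega$. By Markov's inequality and Lemma \ref{l:anti}, the laws of $b^\nu|\check\Omega-\Omega|_\infty$ and $|\cT|_\infty$ are within Kolmogorov distance $n^{-c}$.

Next, work on the event of Lemma \ref{l:pilot}. The representation
\[
\gamma_\nu(k)=\tfrac12(2-\nu)(1-\nu)\int_{-1}^1(1-|x|)|k+x|^{-\nu}dx
\]
gives, for $0\le k<n$,
\[
|\gamma_{\hat\nu}(k)-\gamma_\nu(k)|\le Cn^{-c}(\log n)(1+k)^{-\nu},\qquad
|\gamma_{\hat\nu}(k+1)-\gamma_{\hat\nu}(k)|\le C(1+k)^{-1-\nu}.
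\]
So if $\kappa'$ was chosen small enough, $X^*$ also satisfies the hypotheses of Lemma \ref{l:couple}, conditionally on the data. Hence the conditional law of $b^\nu|\bar S^*-\hat\Xi|_\infty$ is within $n^{-c}$ of the law of $|\cT|_\infty$. This proves the first assertion.

On the same event, $b^\nu\hat q^*_{1-\alpha}$ lies between the quantiles of $|\cT|_\infty$ of orders $1-\alpha\mp n^{-c}$. The law of $|\cT|_\infty$ is continuous, since each entry is a nonconstant Gaussian polynomial. The coverage statement follows. Finally, Lemma \ref{l:anti} gives $\hat q^*_{1-\alpha}\le CJb^{-\nu}\le CJ^2n^{-\nu}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
Let $(\gamma_k)$ be a scalar autocovariance with $\gamma_0\le1$ and $|\gamma_k|\le Ck^{-\nu}$. Let $\mathsf K=(\gamma_{s-s'})_{s,s'\le n}$, and let $D$ be a number with
\[
D\ge\sum_j\min\{1,\lambda_j(\mathsf K)\}.
\]
Fix a small constant $t\in(0,1/3]$. For $x\in[-1,1]$, let $P_x$ be the law of the scalar Gaussian series with autocovariance $c_e\{\mathbf 1_{k=0}+t(2+x)\gamma_k\}$.

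If $t$ is small enough, any orthogonal transformation of independent series with laws $P_{x_i}$ satisfies Condition \ref{c1}. It satisfies Condition \ref{c3} as well if $|\gamma_{k+1}-\gamma_k|\le Ck^{-1-\nu}$. After whitening by the covariance under $P_0$, a sample of length $n$ from $P_x$ has covariance $I+xA$, where $A=t\mathsf K(I+2t\mathsf K)^{-1}$. The eigenvalues $a_j$ of $A$ satisfy
\begin{equation}\label{e:aj}
0\le2a_j\le1,\qquad\sum_j(2a_j)^2\le D .
\end{equation}

We use moment matching, as in \cite{CaiLow,KV}. The next lemma obtains its sharp form by replacing one eigenvalue at a time.

\begin{lemma}[Indistinguishable mixtures]\label{l:mix}
Let $d\ge D$, and let $\mu_+,\mu_-$ be laws on $[-1,1]$ with the same first $m\ge1$ moments. Draw $x_1,\dots,x_d$ independently from $\mu_\pm$, and put $x_{d+1}=\dots=x_{2d}=0$. Draw independent series with laws $P_{x_i}$, and rotate them by a Haar distributed orthogonal matrix $O$ of order $2d$. The two resulting laws of $(X_1,\dots,X_n)$ are within total variation distance $d\{(D+2m)/d\}^{m/2}$.
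\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:lower}]
\emph{Choice of $\gamma$.} For (a), take $\gamma=\gamma_\nu$ and $D=n$. The spectral density is at least $c_eI/(2\pi)$, and $\Gamma_k=\gamma_\nu(k)\Theta$ for $k\ge1$ with $\Theta\succeq c_etI$. So the additional conditions hold when $c_0$ is small.

For (b), put $r=\lceil n^{2\nu}\log n\rceil$. By Hoeffding's inequality for uniform random angles, there are $\theta_1,\dots,\theta_r$ with $|r^{-1}\sum_i\cos(k\theta_i)|\le3n^{-\nu}$ for $1\le k\le n^2$. Take
\[
\gamma_k=e^{-k^2/(2n^2)}\,r^{-1}\sum_{i}\cos(k\theta_i).
\]
Then $|\gamma_k|\le Ck^{-\nu}$ for all $k\ge1$. To bound $D$, write
\[
e^{-(s-s')^2/(2n^2)}=e^{-(s^2+s'^2)/(2n^2)}\sum_{l\ge0}\frac{(ss'/n^2)^l}{l!},
\]
and split the sum at $l_0=\lceil\log n\rceil$. This writes $\mathsf K$ as a sum of two positive semidefinite matrices. One has rank at most $2rl_0$, and the other has trace at most $n/l_0!\le1$. By Weyl's inequality we may take $D=2rl_0+1\asymp n^{2\nu}\log^2n$.

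\emph{Proof of (a) and (b).} For a large constant $C_*$, let $d=\lceil2C_*D\rceil$ and $m=\lceil4\log d/\log C_*\rceil$. It suffices to treat $p=2d$, since further coordinates can be independent series with law $P_0$. Let $\mu_\pm$ be the law of $\cos\phi$ when $\phi$ has density $\{1\pm\cos((m+1)\phi)\}/\pi$ on $[0,\pi]$. The first $m$ moments agree, and $2m\le D$ for large $n$. So Lemma \ref{l:mix} bounds the total variation distance by $dC_*^{-m/2}\le1/d$.

Put $y=2+1/t$ and $\rho=y-\sqrt{y^2-1}\in(0,1)$. Then
\[
\Omega_{11}=\frac1{c_et}\sum_i\frac{O_{1i}^2}{y+x_i},\qquad
\Big|\int\frac{(\mu_+-\mu_-)(dx)}{y+x}\Big|=\frac{2\rho^{m+1}}{\sqrt{y^2-1}} .
\]
The two prior means of $\Omega_{11}$ therefore differ by at least $c\rho^m$. This is at least $cd^{-\epsilon/2}$ if $C_*$ is large. The vector $(O_{1i}^2)_i$ is Dirichlet distributed and independent of $(x_i)$, so both prior variances are $O(1/d)$. Now $d^{-\epsilon/2}$ is of larger order than both $d^{-1/2}$ and $n^{-\epsilon}$. An estimator with error below $n^{-\epsilon}$ would thus identify the prior. Hence the probability of a larger error is at least $1/2-o(1)$ under one of the two priors, and so for some process in its support.

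\emph{Proof of (c).} Give the first coordinate the law $P_0$ or $P_x$, with $x=D^{-1/2}$. Let the other coordinates be independent with law $P_0$. By \eqref{e:aj}, the Kullback--Leibler divergence is at most $x^2\sum_ja_j^2/4\le1/16$, so the total variation distance is at most $1/4$. The two values of $\Omega_{11}$ differ by at least $c\gamma_0D^{-1/2}$. Take first $\gamma=\gamma_\nu$ with $D=n$. Take next $\gamma_k=n^{-\nu}e^{-k^2/(2n^2)}$, for which the splitting above gives $D=l_0+1$. Both choices satisfy the increment bound, and together they give the claim.
\end{proof}

\appendices
\section{Useful Results}\label{app:useful}
Write a rectangle in $\mathbb R^k$ as $\mathcal R=\{x:(x,-x)\le y\}$, and let $\mathcal R^\zeta=\{x:(x,-x)\le y+\zeta\}$.

(U1) \emph{Hypercontractivity} \cite[Ch.~5]{Janson}. A polynomial $P$ of degree at most $d$ in jointly Gaussian variables satisfies $\|P\|_q\le q^{d/2}\|P\|_2$ for $q\ge2$. By Minkowski's inequality, the same holds for vector-valued and complex $P$.

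(U2) \emph{Nazarov's inequality} \cite{Naz}. If $Z$ is centered Gaussian in $\mathbb R^k$ with variances at least $s^2$, then $\Prob(Z\in\mathcal R^\zeta\setminus\mathcal R)\le C\zeta\sqrt{\log(2k)}/s$ for $\zeta>0$.

(U3) \emph{Smoothing} \cite{CCK13}. For $\zeta>0$ there is a smooth $\varphi$ with $\mathbf 1_{\mathcal R}\le\varphi\le\mathbf 1_{\mathcal R^\zeta}$ such that, for $i\le3$, the absolute values of its partial derivatives of order $i$ sum to at most $M_i=C\zeta^{-i}\log^{i-1}(2k)$ at every point.

(U4) \emph{Gaussian comparison} \cite[Prop.~2.1]{CCKK}. Let two centered Gaussian vectors in $\mathbb R^k$ have covariances that differ entrywise by at most $\Delta$, and let one of them have variances bounded below. Then their probabilities of any rectangle differ by at most $C\sqrt\Delta\log(2k)$.

(U5) \emph{Hanson--Wright inequality} \cite{RV}. If $\xi\sim N(0,\mathsf C)$ in $\mathbb R^k$ and $0<t\le1$, then $\Prob(||\xi|^2-\E|\xi|^2|>tk|\mathsf C|_\op)\le2e^{-ckt^2}$.

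(U6) For positive semidefinite matrices, $|\mathsf C_1^{1/2}-\mathsf C_2^{1/2}|_\op\le|\mathsf C_1-\mathsf C_2|_\op^{1/2}$ \cite[Thm.~X.1.1]{Bhatia}.

\section{Proof of Section \ref{sec:split}}
\subsection{Proof of Lemma \ref{l:split}}
The taper is supported in $[J]$, satisfies $0\le h_j\le1$, and equals one for $G^3<j\le J-G^3$. Also $|I_g|=(2\pi/G)(1-6/G)$. For real $x$,
\[
x^\top B_gx=\frac1{|h|^2|I_g|}\int_{I_g}\Big|\sum_jx_jh_je^{-\mathrm ij\theta}\Big|^2d\theta .
\]
The sets $I_g$ are disjoint, so Parseval's identity gives the claims on $B_g$ and $\bar B$. The transform $\hat h(\theta)=\sum_jh_je^{-\mathrm ij\theta}$ satisfies
\begin{equation}\label{e:leak}
|\hat h(\theta)|\le J\{\pi/(G^2|\theta|)\}^G\le J3^{-G}\qquad\text{for }3\pi/G^2\le|\theta|\le\pi .
\end{equation}

Let $X_t=\int e^{\mathrm it\lambda}\,\mathsf Z(d\lambda)$ be the spectral representation. Define $X^{(g)}$ by restricting the integral to those $\lambda$ for which $b\lambda$, reduced modulo $2\pi$ to $(-\pi,\pi]$, has absolute value in $((g-1)\pi/G,g\pi/G]$. These sets are disjoint and symmetric on the circle. So the processes $X^{(g)}$ are real, jointly Gaussian and uncorrelated, hence independent. Put
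\[
d_s(\theta)=\sum_jh_je^{-\mathrm ij\theta}X_{s+(j-1)b}=\int e^{\mathrm i(s-b)\lambda}\,\hat h(\theta-b\lambda)\,\mathsf Z(d\lambda).
\]
Then $S_g$ is $|h|^{-2}$ times the average of $d_s(\theta)d_s(\theta)^*$ over $s\le b$ and $\theta\in I_g$. Let $d_s^\circ$ be computed from $X^{(g)}$. For $\theta\in I_g$, \eqref{e:leak} gives $\E|d_s-d_s^\circ|^2\le J^29^{-G}\tr\Sigma$. Both $\E|d_s|^2$ and $\E|d_s^\circ|^2$ are at most $J^2\tr\Sigma$. By (U1) and H\"older's inequality, the two bounds of the lemma hold with $Jp\le n^2$ in place of $n^3$.

The matrix $S_{g,\ell}$ has the same form, with $d_s$ replaced by Haar coefficients of $(d_s)_{s\le b}$. These are averages of terms $\pm d_s$, so the same bounds hold. Summing over the $K+1\le n$ scales finishes the proof.

\subsection{Proof of Lemma \ref{l:mom}}
We have $\E Q(B_g)=\sum_{j,j'}(B_g)_{jj'}\Gamma_{(j-j')b}$. The main diagonal of $B_g$ sums to one. Every other diagonal has absolute sum at most one, since $|(B_g)_{jj'}|\le h_jh_{j'}/|h|^2$. This gives the bias bound.

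For the variance we may take $M$ real and symmetric. Let $\boldsymbol\Gamma$ be the covariance of the stacked observations, and let $\mathbf B=B\otimes I_b\otimes M/b$. The variance equals $2|\boldsymbol\Gamma^{1/2}\mathbf B\boldsymbol\Gamma^{1/2}|_\F^2$. If $-A_2\preceq A_1\preceq A_2$, then $|A_1|_\F\le|A_2|_\F$, as one sees in an eigenbasis of $A_1$. So we may replace $B$ and $M$ by their matrix absolute values $B_+$ and $M_+$. Let $\tilde{\boldsymbol\Gamma}$ have blocks $M_+^{1/2}\Gamma_{s-s'}M_+^{1/2}$. Each block has Frobenius norm at most $\varphi_{|s-s'|}$, and
\[
\sd\langle M,Q(B)\rangle\le\frac{\sqrt2}b\big|(B_+^{1/2}\otimes I)\,\tilde{\boldsymbol\Gamma}\,(B_+^{1/2}\otimes I)\big|_\F .
\]
Bounding the last norm by $|B|_\op|\tilde{\boldsymbol\Gamma}|_\F$ gives \eqref{e:mom}.

For \eqref{e:mom2}, split $\tilde{\boldsymbol\Gamma}$ into its part within segments and the rest. The first part is $I_J\otimes\tilde{\boldsymbol\Gamma}_b$ with $|\tilde{\boldsymbol\Gamma}_b|_\F^2\le Cb$, and it contributes $C|B|_\F b^{-1/2}$. At most $2Jk$ pairs at distance $k$ lie in different segments. So the rest has squared Frobenius norm at most $CJ\sum_{k<n}k^{1-2\nu}\le CJn^{2-2\nu}$. It contributes $C|B|_\op J^{3/2}n^{-\nu}$.

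\section{Proof of Section \ref{sec:exp}}
\subsection{Proof of Lemma \ref{l:word}}
Let $\E_g$ and $D_g$ be as in Section \ref{sec:GA}. Let $\mathcal H_j$ consist of the functions, scalar or $\mathbb C^p$-valued, whose Hoeffding decomposition involves only sets of at most $j$ indices. On $\mathcal H_j$ we have $\sum_g\|D_g\phi\|_2^2\le j\|\phi\|_2^2$. For $\cG\subset[G]$, let $v_\cG$ be the best constant in \eqref{e:v} when the sum is restricted to $\cG$. Define
\[
T_\cG\phi=\sum_{g\in\cG}\cE_g\,\E_g\phi,\qquad T_\cG^*\psi=\sum_{g\in\cG}\E_g[\cE_g^*\psi].
\]
These are mutually adjoint maps between $\mathcal H_j$ and $\mathcal H_{j+1}$. Since $\E_g$ removes the terms that already contain $\cE_g$,
\[
f=u^*H_0T_{\cG_1}H_1\cdots T_{\cG_m}H_mw .
\]

\emph{Step 1.} For a scalar $\chi$, put $\mathsf M_\cG(\chi)=\sum_{g\in\cG}\E_g[\cE_g^*\chi]$. Since $\cE_g$ is centered, we may replace $\chi$ by $D_g\chi$ in the $g$-th term. For $|M|_\F\le1$, the Cauchy--Schwarz inequality gives, pointwise,
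\[
|\langle M,\mathsf M_\cG(\chi)\rangle|^2\le v_\cG^2\sum_{g\in\cG}\E_g|D_g\chi|^2 .
\]
Taking the supremum over $M$ and then the expectation, we get
\begin{equation}\label{e:M}
\E|\mathsf M_\cG(\chi)|_\F^2\le v_\cG^2\sum_{g\in\cG}\|D_g\chi\|_2^2 .
\end{equation}
Let $\chi\in\mathcal H_m$, and let $\psi$ be a vector-valued function that shares no variable with $\chi$ or with $\cG$. Then $T_\cG^*(\chi\psi)=\mathsf M_\cG(\chi)\psi$, and the two factors are independent. Hence
\begin{equation}\label{e:first}
\|T_\cG^*(\chi\psi)\|_2\le\sqrt m\,v_\cG\|\chi\|_2\|\psi\|_2 .
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{e:T}
\|T_\cG\phi\|_2^2\le(p+2j)\,v_\cG^2\|\phi\|_2^2\qquad\text{for }\phi\in\mathcal H_j .
\end{equation}
Expand the square. Applying \eqref{e:v} to rank-one matrices gives $\sum_{g\in\cG}\E[\cE_g^*\cE_g]\preceq pv_\cG^2I$. By Jensen's inequality, the diagonal terms therefore sum to at most $pv_\cG^2\|\phi\|_2^2$.

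For the other terms, define the array $\mathsf N_g[r,i,k]=\E_g[\overline{(\cE_g)_{ri}}\,\phi_k]$, which does not depend on $\xi_g$. For $g\ne g'$, integrating over $\xi_g$ and $\xi_{g'}$ gives
\[
\E\big[(\cE_g\E_g\phi)^*\,\cE_{g'}\E_{g'}\phi\big]=\sum_{r,i,k}\E\big[\mathsf N_g[r,i,k]\,\overline{\mathsf N_{g'}[r,k,i]}\big].
\]
Add and subtract the terms $g=g'$ on the right. Exchanging two indices of an array preserves its norm. So the sum over $g\ne g'$ is at most $\|\sum_g\mathsf N_g\|_2^2+\sum_g\|\mathsf N_g\|_2^2$ in absolute value. By \eqref{e:M}, applied to each $\phi_k$, both quantities are at most $jv_\cG^2\|\phi\|_2^2$. This proves \eqref{e:T}.

\emph{Step 3.} For $\chi\in\mathcal H_m$, compute $\E[\bar\chi f]$ by applying the adjoint operators to $\chi u$ one after another. The first costs a factor $\sqrt m\,v_{\cG_1}$ by \eqref{e:first}. Each later one costs $v_{\cG_i}\sqrt{p+2L}$ by \eqref{e:T}. Taking $\chi=f$ gives (a). It also gives (b), because $v_\cG\le vG^{-1/2}$ for a singleton.

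For (c), project $\phi$ and $\chi$ onto the Hoeffding orders that occur in $f$, so that $\phi\chi\in\mathcal H_m$. Apply the adjoints to $\bar\phi\bar\chi u$, and suppose that $\cG_1=\cG'$. The first adjoint costs $\sqrt m\,v$ by \eqref{e:first}. As long as only $T_{\cG'}^*$ has been applied, the current vector has the form $\bar\chi\psi$, where $\psi$ depends only on the variables in $\cG'$. So \eqref{e:first} also applies at the first occurrence of $T_{\cG''}^*$. The other $m-2$ operators cost $\sigma$ each.

\subsection{Proof of Lemma \ref{l:exp}}
Note that $(2/c_e)(\sigma+\delta)\le\varrho/8$. The first bound in \eqref{e:AB} follows from Lemma \ref{l:word}(a).

For the second, write $W_g/G=\cE_g+\E W_g/G$ and expand. Fix the positions and the indices of $i\ge1$ deterministic factors. There are at most $G^i$ choices of these indices, which the factor $G^{-i}$ offsets. Absorb the deterministic factors into the matrices $H_j$, and remove their indices from $\cG$. Since $\sqrt m\,v\le\sigma$, Lemma \ref{l:word}(a) bounds the contribution of these positions by $(2/c_e)^{m+1}\delta^i\sigma^{m-i}$. Summing over positions gives at most $(2/c_e)^{m+1}m\delta(\sigma+\delta)^{m-1}\le C\delta\varrho^{m-1}$.

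For \eqref{e:lin}, use \eqref{e:exp}. By (U1), the terms with $m\ge2$ contribute at most $C\sum_{m\ge2}q^m(v+\delta)\varrho^{m-1}\le C(v+\delta)\varrho$. The term $m=1$ is $\mathcal A_1(\bar S-\Sigma_*)_a$. Finally, $\mathcal A_1(W)+\Omega_*W\Omega_*$ has total weight at most $C\sum_{j\ge L}(j+1)|H|_\op^j\le CL/n$.

\section{Proof of Section \ref{sec:GA}}
\subsection{Proof of Lemma \ref{l:contr}}
The function $D_gF_{m,a}$ consists of the terms that contain $g$. Sum over the $m$ positions of $g$ and apply Lemma \ref{l:word}(b). This gives the first bound.

For the second, assign the elements of $[G]$ independently and uniformly to three classes $\cG_0,\cG_1,\cG_2$. For $\mathcal K\subset\cG_0$ with $|\mathcal K|=r$, put
\[
f_{\mathcal K}=\sum_{I\subset\cG_1,\ |I|=m-r}F_{\mathcal K\cup I,a},\qquad
f'_{\mathcal K}=\sum_{I\subset\cG_2,\ |I|=m'-r}F_{\mathcal K\cup I,a'},\qquad
P=\sum_{\mathcal K}f_{\mathcal K}f'_{\mathcal K}.
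\]
The average of $P$ over the assignments is $3^{-(m+m'-r)}\Pi_r$. So it suffices to show, for each fixed assignment, that
\begin{equation}\label{e:P}
\|P-\E P\|_2\le Cv^2G^{-1/2}(3\varrho)^{m+m'-2}.
\end{equation}
Let $\E^0$ integrate out the variables in $\cG_0$.

Write $P-\E^0P=\sum_{\mathcal K}\Delta_{\mathcal K}$, where $\Delta_{\mathcal K}=f_{\mathcal K}f'_{\mathcal K}-\E^0[f_{\mathcal K}f'_{\mathcal K}]$. Terms with disjoint sets $\mathcal K$ are orthogonal. By (U1) with $q=4$ in its sharp form $\|P\|_4\le3^{d/2}\|P\|_2$ \cite[Ch.~5]{Janson}, we have $\|\Delta_{\mathcal K}\|_2\le3^{m+m'}\|f_{\mathcal K}\|_2\|f'_{\mathcal K}\|_2$. Also $\sum_{\mathcal K\ni g}\|f_{\mathcal K}\|_2^2\le\|D_gF_{m,a}\|_2^2$ by orthogonality. Therefore
\[
\|P-\E^0P\|_2^2\le\sum_g\Big(\sum_{\mathcal K\ni g}\|\Delta_{\mathcal K}\|_2\Big)^2\le9^{m+m'}\sum_g\|D_gF_{m,a}\|_2^2\,\|D_gF_{m',a'}\|_2^2 .
\]
By the first bound, this is of the size required in \eqref{e:P}.

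It remains to treat $\E^0P$, which equals $\E^0[ff']$ with $f=\sum_{\mathcal K}f_{\mathcal K}$ and $f'=\sum_{\mathcal K}f'_{\mathcal K}$. It is constant if $m=m'=r$. Otherwise assume by symmetry that $m>r$. Regard $f$ as the kernel of an integral operator from functions of the variables in $\cG_0$ to functions of those in $\cG_1$. There are at most $2^m$ ways to distribute the $m$ positions between $\cG_0$ and $\cG_1$. So by Lemma \ref{l:word}(c), this operator has norm at most
\[
2^m(2/c_e)^{m+1}mv^2\sigma^{m-2}\le Cv^2\varrho^{m-2}.
\]
Apply it to $f'$ with the variables in $\cG_2$ held fixed. This gives $\|\E^0P\|_2\le Cv^3\varrho^{m+m'-3}$. Since $\varrho$ is a constant and $v\le CG^{-1/2}$, \eqref{e:P} follows.

\subsection{Proof of Lemma \ref{l:V}}
Write $U=U_{m,a}$, $U'=U_{m',a'}$, and similarly $F,F'$. Let $U\diamond U'$ be the part of $UU'$ in which all $m+m'$ indices are distinct. Expand both terms of $\hat V$ as in \eqref{e:exp}. The contributions with $m=0$ or $m'=0$ cancel, which leaves
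\[
\hat V_{aa'}/n=\sum_{m,m'=1}^L\big\{\vartheta_m\vartheta_{m'}UU'-\vartheta_{m+m'}\,U\diamond U'\big\}.
\]
The average of $U(\cG)U'(\cG^c)$ over all $\cG\subset[G]$ is $2^{-(m+m')}U\diamond U'$. The two factors in this product are independent. The same identity holds for $F\diamond F'=\Pi_0$. By \eqref{e:AB}, (U1) and $\delta\le Cv/G$,
\[
\|\Pi_0\|_2\le Cv^2(2\varrho)^{m+m'-2},\qquad
\|U\diamond U'-\Pi_0\|_2+\|UU'-FF'\|_2\le Cv^2G^{-1}(4\varrho)^{m+m'-2}.
\]
Now $FF'=\sum_{r\ge0}\Pi_r$, $\E\Pi_0=0$, and $|\vartheta_m\vartheta_{m'}-\vartheta_{m+m'}|\le CL^2/G$. By Lemma \ref{l:contr}, the $(m,m')$ summand differs from $\vartheta_m\vartheta_{m'}\E[FF']$ in $L^2$ by at most $Cmv^2G^{-1/2}(9\varrho)^{m+m'-2}$. Pass to $L^q$ by (U1) and sum over $m,m'$. This gives $\|\hat V_{aa'}-\cov(\cF_a,\cF_{a'})\|_q\le CG^{-1/2}$, and \eqref{e:F} finishes the proof.

\section{Proof of Section \ref{sec:boot}}
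\subsection{Proof of Lemma \ref{l:haar}}
Condition \ref{c1} gives $|\cov(\bar X_{\ell,1})|_\op\le C2^{-\ell\nu}$. By the Cauchy--Schwarz inequality, the same bound holds for all autocovariances of $Y_\ell$. Let $\ell<K$ and $|k|\ge2$. Then $\cov(Y_{\ell,i+k},Y_{\ell,i})$ is an average of matrices $\pm(\Gamma_s-\Gamma_{s+2^\ell})/2$, in which both lags are at least $2^\ell|k|$ in absolute value. Condition \ref{c3} bounds each by $C2^\ell(2^\ell|k|)^{-1-\nu}$.

Now apply \eqref{e:mom} to $Y_\ell$. For $\ell<K$, the bias is at most $C2^{-\ell\nu}b_\ell^{-1-\nu}$ and the standard deviation is at most $C2^{-\ell\nu}(Jb_\ell)^{-1/2}\le Ce_\ell$. For $\ell=K$, both are at most $CJb^{-\nu}$. Since $b_\ell^{-1/2}\le C(J2^\ell/n)^{1/2}$, the stated bounds follow.

\subsection{Proof of Lemma \ref{l:lin}}
Put $\epsilon_1=\nu\epsilon/4$, $r_0=2^{\nu-1/2-\epsilon_1}<1$ and $r_1=2^{\nu-\epsilon_1}>1$. Let $\Sigma(z)=\sum_\ell z^{(\ell-\ell_0)_+}\Sigma_\ell$. For $|z|\le r_1$, Lemma \ref{l:haar} gives $|\Sigma(z)-\Sigma|_\op\le C2^{-\ell_0\nu}$, with $C$ not depending on $\ell_0$. Choose $\ell_0$ so that this is at most $c_e/2$. Then $\Omega(z)=\Sigma(z)^{-1}$ is analytic near the disc $|z|\le r_1$, and $|\Omega(z)|_\op\le2/c_e$ on it. Define
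\[
\Phi(z)=\Omega(z)-\Omega(z)\{\bar S(z)-\Sigma(z)\}\Omega(z).
\]

On $|z|=r_1$, Lemma \ref{l:haar} and (U1) give
\[
\|\Phi(z)_a\|_q\le C+CJ^2\sum_{\ell\le K}r_1^\ell e_\ell\le CJ^2 .
\]
On $|z|=r_0$, we have $r_0^\ell e_\ell=n^{-1/2}2^{-\ell\epsilon_1}$ and $J^22^{-K\epsilon_1}\le C$. So Lemma \ref{l:exp} applies to $S_g(z)$, with $\Sigma_*=\Sigma(z)$, $v=Cn^{-1/2}$ and $\delta=CJ^2n^{-1/2}$. With the smallest admissible $\varrho$, it gives
\[
\|\tilde\Omega(z)_a-\Phi(z)_a\|_q\le CJ^2n^{-1/2}\big(\sqrt{p/n}+J^2n^{-1/2}\big)=:\eta .
\]

The difference $\check\Omega-\Phi(1)$ is the sum of the Taylor coefficients of $\tilde\Omega(z)-\Phi(z)$ of degree at most $N$, minus the sum of those of $\Phi(z)$ of degree above $N$. Cauchy's estimates on the two circles, with Minkowski's inequality, yield
\[
\|\check\Omega_a-\Phi(1)_a\|_q\le Cr_0^{-N}\eta+CJ^2r_1^{-N}.
\]
Finally, $r_0^{-N}\le Cn^{1/2-\nu+\epsilon/2}$ and $r_1^{-N}\le n^{-\nu-\nu\epsilon/2}$.

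\subsection{Proof of Lemma \ref{l:pilot}}
Let $\ell\le\ell_1+1$, and let $u$ be a unit vector. The vector $(u^\top Y_{\ell,i})_i$ has at least $n^{1-\epsilon}/8$ coordinates. By Lemma \ref{l:haar}, its covariance has norm at most $C2^{-\ell\nu}$. Apply (U5) with $t=Cn^{-\epsilon/2}$, and take a union bound over $\ell$ and over a $1/4$-net of at most $9^p$ unit vectors. Since $p\le n^{1-2\epsilon}$, with probability at least $1-1/n$,
\[
|\hat\Sigma_\ell-\Sigma_\ell|_\op\le C2^{-\ell\nu}n^{-\epsilon/2}\qquad\text{for all }\ell\le\ell_1+1 .
\]
On this event, $|\hat\Sigma^0-\Sigma|_\op\le Cn^{-\epsilon\nu}$.

Means of $m$ consecutive terms of fractional Gaussian noise have autocovariance exactly $m^{-\nu}\gamma_\nu(k)$. Since $\nu+\kappa<1$, Condition \ref{c4} gives $\cov(\bar X_{\ell,1})=2^{-\ell\nu}\Theta+O(2^{-\ell(\nu+\kappa)})$ in operator norm. Also $\Sigma_\ell=\cov(\bar X_{\ell,1})-\cov(\bar X_{\ell+1,1})$. Hence
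\[
2^{\ell\nu}\hat\Sigma_\ell=(1-2^{-\nu})\Theta+O(n^{-c})\qquad\text{for }\ell\in\{\ell_1,\ell_1+1\}.
\]
We have $|\Theta|_\op\le C$ and $\tr\Theta\ge c_e^2c_0p$. It follows that $\hat\nu=\nu+O(n^{-c})$, and then that $|\hat\Xi-\Xi|_\op\le n^{-c}$.

\subsection{Proof of Lemma \ref{l:couple}}
Let $m=b/b_*=2^{\ell_2}$. Let $\xi'_1,\dots,\xi'_{Jb_*}$ be the means of blocks of length $m$ of $X'$, multiplied by $m^{\nu/2}$. Write $Q_{\xi'}$ for $Q(\bar B)$ computed from $\xi'$ with segment length $b_*$. The Haar decomposition of $X'$ gives
\[
b^\nu(\bar S'-\Gamma_0')=b^\nu\sum_{\ell<\ell_2}(\bar S'_\ell-\Sigma'_\ell)+b_*^\nu\{Q_{\xi'}-\cov(\xi'_1)\}.
\]
By Lemma \ref{l:haar} and (U1), each entry of the first term has $L^q$ norm at most $CJ^2b^\nu e_{\ell_2}\le CJ^2b_*^{\nu-1/2}$.

By hypothesis, $\cov(\xi'_i,\xi'_{i'})$ is within $Cm^{-\kappa'}$ of $\gamma_\nu(i-i')\Xi$ in operator norm. So the stacked covariances of $\xi'$ and of the series $\xi$ that defines $\cT$ differ by at most $\eta=CJb_*m^{-\kappa'}$ in operator norm. Realize both vectors by applying the square roots of their covariances to one standard Gaussian vector. By (U6), each coordinate of $\xi-\xi'$ has variance at most $\eta$.

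Since $|\bar B|_\op\le2/J$, the Cauchy--Schwarz inequality gives $\|(Q_{\xi'}-Q_\xi)_a\|_q\le C\sqrt\eta$. The second term is therefore within $Cb_*^\nu\sqrt\eta\le CJn^{-3\kappa'/16}$ of $\cT$, entrywise in $L^q$. Both errors are bounded by a fixed negative power of $n$. Taking $q$ large absorbs the factor $n^{2/q}$ that comes from the maximum over entries.

\subsection{Proof of Lemma \ref{l:anti}}
Let $\mathsf K=(\gamma_\nu(i-i'))_{i,i'\le Jb_*}$, and let $\lambda_i\ge0$ be the eigenvalues of $b_*^{\nu-1}\mathsf K^{1/2}(\bar B\otimes I)\mathsf K^{1/2}$. With independent vectors $y_i\sim N(0,\Xi)$, we can write
\[
\cT=\cT(y)=\sum_i\lambda_iy_iy_i^\top-b_*^\nu\Xi .
\]
We have $|\mathsf K|_\F^2\le C(Jb_*)^{2-2\nu}$, so $\sum_i\lambda_i^2\le C$. By (U1) with $q=3\log n$, it follows that $|\cT-\E\cT|_\infty\le C\log n$ with probability at least $1-1/n$. By \eqref{e:mom}, $|\E\cT|_\infty\le CJ$. This proves the second claim.

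Next we bound the $\lambda_i$ from below. Let $\mathsf P$ map a series to its $J$ segment means. Then $\bar B\otimes I/b_*\succeq\mathsf P^\top\bar B\mathsf P$. The spectral density of fractional Gaussian noise is bounded below \cite[Ch.~2]{Beran}, so $\mathsf P\mathsf K\mathsf P^\top\succeq cb_*^{-\nu}I$. Since $\tr\bar B=1$ and $|\bar B|_\op\le2/J$, at least $J/4$ eigenvalues of $\bar B$ are at least $1/(2J)$. Hence at least $J/4$ of the $\lambda_i$ are at least $c/J$.

Let $y'$ be an independent copy of $y$, and put $y''=\sqrt{1-\eta}\,y+\sqrt\eta\,y'$. Then $\cT(y'')$ has the law of $\cT$, and
\[
\cT(y'')=\cT(y)+\sqrt{\eta(1-\eta)}\,\mathcal L+\eta\{\cT(y')-\cT(y)\},\qquad
\mathcal L=\sum_i\lambda_i(y_iy_i'^\top+y'_iy_i^\top).
\]
With probability at least $1-2/n$, the last term has all entries at most $C\eta\log n$ in absolute value. Given $y$, the matrix $\mathcal L$ is centered Gaussian, and its $(j,l)$ entry has variance
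\[
\sum_i\lambda_i^2\big(y_{ij}^2\Xi_{ll}+y_{il}^2\Xi_{jj}+2y_{ij}y_{il}\Xi_{jl}\big).
\]
Each bracket is a nonnegative quadratic form of rank at most two, with mean at least $2c_0^2$. It therefore dominates $c_0^2$ times a $\chi_1^2$ variable, independently over $i$. So all these variances are at least $c/J$, except on an event of probability $n^2e^{-cJ}\le1/n$. Applying (U2) conditionally on $y$ bounds the probability in the lemma by
\[
C\eta\log n\sqrt{J\log n/\eta}+C/n\le CJ\sqrt\eta+C/n .
\]

\section{Proof of Section \ref{sec:lower}}
\subsection{Proof of Lemma \ref{l:mix}}
Let $y_1,\dots,y_{2d}\in\mathbb R^n$ be the whitened samples before rotation, so that $y_i\sim N(0,I+x_iA)$. Given these vectors, the law of the rotated data depends only on the Gram matrix $\sum_iy_iy_i^\top$. Change the law of $x_1,\dots,x_d$ from $\mu_-$ to $\mu_+$, one index at a time. Adding an independent matrix cannot increase total variation. So each step costs at most the distance between the two laws of $y_1y_1^\top+\sum_{i>d}y_iy_i^\top$.

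This is the Gram matrix of a $(d+1)\times n$ array, and it is unchanged if we rotate the rows at random. After a Haar rotation, the array is conditionally Gaussian with covariance $I+x\,uu^\top\otimes A$. Here $x\sim\mu_\pm$, and $u$ is uniform on the unit sphere of $\mathbb R^{d+1}$. Let $f_{x,u}$ be its density with respect to the standard Gaussian law $\mathsf G$. A Gaussian integral gives
\[
\int f_{x,u}f_{x',u'}\,d\mathsf G=\prod_j\big(1-xx'a_j^2\langle u,u'\rangle^2\big)^{-1/2}=\sum_{k\ge0}w_k\,(xx')^k\langle u,u'\rangle^{2k}.
\]

Let $(y)_k$ denote the rising factorial. By \eqref{e:aj}, $\sum_j(4a_j^2)^l\le D$ for every $l\ge1$. Taking logarithms shows that $\prod_j(1-za_j^2)^{-1/2}$ is dominated coefficientwise by $(1-z/4)^{-D/2}$. Thus $0\le w_k\le4^{-k}(D/2)_k/k!$. For independent uniform $u,u'$,
\[
\E\langle u,u'\rangle^{2k}=\frac{(1/2)_k}{((d+1)/2)_k}\le\frac{k!}{(d/2)_k}.
\]
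The $k$-th moments of $\mu_+$ and $\mu_-$ agree for $k\le m$, and they differ by at most $2$ otherwise. So the squared $L^2(\mathsf G)$ distance between the two mixture densities is at most
\[
4\sum_{k>m}4^{-k}\frac{(D/2)_k}{(d/2)_k}\le\Big(\frac{D+2m}{d}\Big)^m,
\]
where we used $D\le d$. Total variation is at most the $L^2(\mathsf G)$ distance. Summing over the $d$ steps proves the lemma.

\end{document}
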